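# Percolation of linear k-mers on a square lattice: from a gap below jamming at any anisotropy to the percolation time of nearly aligned rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random sequential adsorption of linear $k$-mers on the infinite square lattice is studied analytically, with horizontal and vertical rods supplied at fixed positive rates. For strong but incomplete alignment, the deposition time at which percolation sets in is proved to be of exact order $k^{1/4}/\sqrt{\ln k}$. The law comes from a competition between vacant cracks, which cut the stacks of majority rods, and contacts of these stacks with the rare transverse rods. For any anisotropy short of complete alignment, including the isotropic case, and for every $k\ge2$, the percolation threshold and the jamming concentration are proved to satisfy $p_j-p_c\ge k^{-C}$, where $C$ depends only on the anisotropy.

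## I. Introduction

A layer of particles deposited irreversibly on a surface is a basic example of a disordered medium. In random sequential adsorption (RSA), particles arrive at random places and stay if they overlap nothing [1]. Two concentrations characterize the layer. An infinite cluster appears at the percolation threshold $p_c$, and deposition stops at the jamming concentration $p_j$. For linear $k$-mers on a square lattice, the relation between the two has been studied mainly by simulation.

Leroyer and Pommiers [2] found that $p_c$ passes through a minimum as $k$ grows. Vandewalle et al. [3] conjectured that $p_c/p_j$ is constant, whereas Kondrat and Pękalski [4] observed a logarithmic growth of this ratio. Jamming of partially aligned rods was examined in [5]. Tarasevich, Lebovka and Laptev [6] computed $p_c$ over the whole range of alignment, with $k$ up to 512 in the isotropic case. By extrapolation, they predicted that isotropic deposits cease to percolate at $k\approx1.2\times10^4$.

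Kondrat, Koza and Brzeski [7] refuted this prediction. They proved that every cluster of a jammed configuration spans the system. Their theorem concerns the final state and does not say how much earlier percolation occurs.

Slutskii, Barash and Tarasevich [8] extended the theorem to the torus and the simulations to $k=2^{17}$; see also the later study [9]. They also deduced $p_c<p_j$ from Pinson's wrapping probabilities [10]. That step assumes that the rod model has the critical behavior of ordinary percolation, and it gives no bound on the gap. Rigorous percolation results exist for a different RSA model, with nearest-neighbor exclusion [11]. To my knowledge, neither a lower bound on the gap nor the order of the percolation time has been published for $k$-mers.

Two questions are addressed here.

1. At what stage of the deposition do long, partially aligned rods percolate?
2. How large a gap between percolation and jamming is guaranteed for arbitrary $k$ and anisotropy?

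Section II defines the model and gives two tools. Section III states and proves the results. Section IV summarizes them and their limits.

## II. Description of the model and details of the method

### A. Filling of the lattice

A *position* is a set of $k\ge2$ consecutive sites of $\mathbb Z^2$ in a row (H) or in a column (V). Each position has an independent Poisson clock. The rate is $1/k$ for H-positions and $\varepsilon/k$ for V-positions, where $0<\varepsilon\le1$. A ring is called an *arrival*. It is accepted, and becomes a *rod*, if all its sites are vacant. Only the first ring of a position can be accepted. The process is well defined because chains of overlapping arrivals with decreasing times are almost surely finite.

This is the conventional anisotropic RSA of [5]. The incoming flux has order parameter
$$s=\frac{1-\varepsilon}{1+\varepsilon},$$
and $\varepsilon=1$ is the isotropic model.

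The concentration $p(t)$ is continuous and nondecreasing, and $p_j=p(\infty)$. The final state is *jammed*: no position is vacant. Let $t_c$ be the infimum of the times at which an infinite cluster of occupied sites exists almost surely. Then $p_c=p(t_c)$.

Paths use nearest-neighbor steps, and $*$-paths may also use diagonal steps. Distances are in the maximum norm. The distance between two positions is that between their lower left sites.

### B. Determination of the percolation threshold

Partition the lattice into congruent rectangular *tiles*. The *block* of a tile $z$ is the $3\times3$ array of tiles centered at $z$. A path *escapes* from $z$ if it runs inside the block from $z$ to the boundary of the block.

Let the events $G_z$ be translates of one another, with $G_z$ determined by the clocks in the $21\times21$ array centered at $z$. Call $z$ *bad* if $G_z$ fails, and *safe* if no tile within distance 10 is bad. The following is the usual Peierls criterion for dependent percolation (cf. [12]).

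**Lemma 1.** There is an absolute constant $\eta\in(0,0.1)$ such that $P(z\text{ is bad})\le\eta$ implies the following.

(a) The probability that some self-avoiding $*$-path of $n$ tiles from a given tile contains at least $n/2$ unsafe tiles is at most $2^{-n}$.

(b) If on $G_z$ no vacant $*$-path escapes from $z$ at time $T$, then $t_c\le T$.

(c) If on $G_z$ no occupied path escapes from $z$ at time $T$, then $t_c\ge T$.

*Proof.* There are at most $16^n$ choices of a path and a subset of it. Any $n/2$ tiles include $n/(2\cdot83^2)$ tiles at mutual distances above 41. These are unsafe independently, each with probability at most $441\eta$. This gives (a) for small $\eta$.

A long path of sites escapes from every tile it visits, so in (b) and (c) all those tiles are bad. Thus (c) follows from (a). In case (b), the Borel–Cantelli lemma shows that only finitely many vacant $*$-circuits surround the origin. Planar duality then gives an infinite occupied cluster. ∎

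### C. Other details

The parallel greedy algorithm acts on a graph with ordered vertices. In each round it accepts every vertex that precedes all its remaining neighbors, and it removes these vertices and their neighbors. Its decisions agree with those of sequential acceptance.

Fischer and Noever [13, Theorem 1.1] proved the following. On any graph with $n$ vertices in uniformly random order, the algorithm ends within $C_0\ln n$ rounds with probability at least $1-n^{-2}$, where $C_0$ is absolute. Adding isolated vertices extends this to graphs with at most $n$ vertices.

**Lemma 2.** Given $\varepsilon$ and $B\ge1$, there is a $K$ with the following property. Let $\rho\ge K\ln k$, and let $Q$ be a rectangle with sides between $\rho k$ and $B\rho k$. There is an event "$Q$ is *settled*", of probability at least $1-\eta/4$, determined by the clocks in the $3\times3$ array of copies of $Q$ centered at $Q$. On this event, those clocks determine the fate of every arrival meeting $Q$, whatever the other clocks are.

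*Proof.* Put $N=B\rho k$. Form the graph of arrivals in the array up to time $N^2$, joining those that overlap. Given their positions, their order is uniform. For large $K$, the following hold with the required probability:

- there are at most $N^5$ arrivals;
- every position of the array has rung;
- the algorithm ends within $5C_0\ln N\le\rho/10$ rounds.

A decision reached in $\rho/10$ rounds uses only arrivals within $\rho/5$ graph steps. For an arrival meeting $Q$, all of these lie in the array, so the decision is valid on the whole lattice. Later arrivals are rejected because their positions have already rung. ∎

## III. Results and discussion

Put
$$\theta_k=\frac{k^{1/4}}{\sqrt{\ln k}}.$$

**Theorem 1.** There is an $\varepsilon_0>0$ such that, for every $\varepsilon\in(0,\varepsilon_0]$ and all sufficiently large $k$,
$$c\,\theta_k\le t_c\le C\,\theta_k,\qquad p_j-p_c\ge c/\theta_k .$$
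The positive constants $c,C$ depend only on $\varepsilon$.

**Theorem 2.** For every $\varepsilon\in(0,1]$ there is a $C$ such that, for all $k\ge2$,
$$p_j-p_c\ge k^{-C},\qquad t_c\le Ck\ln k .$$

The scale $\theta_k$ has a simple origin. For small $\varepsilon$, most V-rods are isolated, and H-rods fill the channels between them. At time $T$, vacant cracks cut a channel about once in $T^4$ rows. A given row touches a given wall with probability of order $(\ln T)/k$. The walls become connected when some slab between two cracks touches both of them, that is, when
$$k\,T^4\left(\frac{\ln T}{k}\right)^2\asymp1.$$

Subsections A and B prove Theorem 1. Subsections C and D prove Theorem 2.

### A. Percolation across a channel

A *channel* is a rectangle of width $n$, with $8k\le n\le Wk$, and of height at most $k$, whose left and right sides are walls. Only H-rods are deposited in it, so its rows are independent. They are deposited for a time $T=u\theta_k$, where $u>0$ is fixed and $k\to\infty$. The constants $c,C$ may depend on $W$, but not on $u$.

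Number the sites of a row from 0, and label each position by its leftmost site. Let $g$ be the label of the leftmost rod at time $T$, that is, the length of the left end gap. Every statement below has a mirror image at the right wall.

If one of the positions $0,\dots,k$ has rung, then $g<2k$. Hence $P(g\ge2k)\le e^{-T}$. The logarithm in the next lemma is the familiar contact divergence of RSA [14].

**Lemma 3.** For $0\le i<2k$ there are events $F_i\supset\{g=i\}$, determined by the clocks of positions $0,\dots,2k-1$, such that
$$P(F_0)\le\frac{C\ln T}{k},\qquad \sum_{i\le r}P(F_i)\le C\sqrt{\frac{r+1}{k}}\quad(r<k),$$
$$P(F_i)=\frac1k\,e^{-T(i-k+1)/k}\quad(i\ge k).$$
In particular, $\sum_{i\ge k}P(F_i)\le1/T$.

*Proof.* Suppose $g=i\ge k$. Then none of the positions $0,\dots,i-k$ has rung by time $T$, and $i$ rang first among $i-k+1,\dots,i$. Let $F_i$ be this event.

Suppose $g=i<k$, and consider the leftmost rod just before $i$ was accepted. If there was none, or its label was at least $2k$, then $i$ rang first among $0,\dots,k-1$. Call this event $A_i$. It has probability $1/k$.

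Otherwise the label was $k+r$ with $i\le r<k$. Then $k+r$ rang first among $r+1,\dots,k+r$. Also, $i$ rang first among $0,\dots,r$, and did so by time $T$. Call this event $E_{i,r}$. The two sets of clocks are disjoint, so
$$P(E_{i,r})\le\frac1k\min\Big(\frac1{r+1},\frac Tk\Big).\tag{1}$$
Put $F_i=A_i\cup\bigcup_rE_{i,r}$. Summing (1) over $r$ gives
$$P(F_i)\le \frac Ck\Big[1+\ln\min\Big(T,\frac{k}{i+1}\Big)\Big],$$
and the stated bounds follow. ∎

There is a *left break* at $y$ if the leftmost rods of rows $y$ and $y+1$ are not connected through rows $y-1,\dots,y+2$. A break requires an end gap of at least $k$ in row $y$ or $y+1$, since otherwise the two rods touch.

**Lemma 4.** There is an event $L_y$ with $P(L_y)\le CT^{-2}$, determined by positions $0,\dots,2k-1$ of rows $y-1,\dots,y+2$. If the left gaps of these rows are shorter than $2k$, a left break at $y$ implies $L_y$.

*Proof.* By symmetry, consider $g_{y+1}=i<k$ and $g_y=i'\ge k+i$. Then $F_{i'}$ occurs in row $y$. In row $y+1$, either $A_i$ occurs, or $E_{i,r}$ occurs and position $k+r$ carries a rod.

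In the second case, that rod touches the leftmost rod of row $y$, because both cover column $2k-1$. If $r<g_{y+2}<k$, the leftmost rod of row $y+2$ touches both rods $i$ and $k+r$, and there is no break. So row $y+2$ must satisfy $F_{i''}$ for some $i''\le r$ or $i''\ge k$.

Let $L_y$ be the union of all these possibilities and of their reflections in $y$. Independence of rows gives
$$P(L_y)\le2\sum_{i<k}\ \sum_{i'\ge k+i}P(F_{i'})\left[\frac1k+\sum_rP(E_{i,r})\Big(C\sqrt{\tfrac{r+1}k}+\frac1T\Big)\right].$$
By (1), the bracket is at most $C/k$. The remaining double sum is at most $T^{-1}\sum_ie^{-Ti/k}\le2k/T^2$. ∎

Two consecutive rows form a *rung* if all their rods are connected and all four end gaps are shorter than $k$. A rung is *left-anchored* if one of its rods touches the left wall. A *cut* is a path of vacant sites from one wall to the other.

**Lemma 5.** Two given consecutive rows form a rung with probability at least $c$, and a left-anchored rung with probability at least $c(\ln T)/k$. Any $n_0=\lceil2W\rceil+4$ consecutive rows contain a cut with probability at least $cT^{-4}$.

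*Proof.* To *prescribe* disjoint windows of $m_1,m_2,\dots$ positions in a row is to require that, during the first unit of time, the row receives one arrival in each window and no other. This has probability at least $e^{-W}\prod_j(m_j/k)$.

*Rungs.* Put $x_1=0.5$ and $x_j=1+(j-2)\delta$ for $2\le j\le N$. Choose $N$ and $\delta\in[0.6,0.8]$ so that $x_N=n/k-1.1$. Prescribe the windows $[x_jk,(x_j+0.01)k]$, with even $j$ in the first row and odd $j$ in the second.

All these arrivals are accepted, and consecutive ones touch. If the second of them has label $k+r$, the only positions left vacant are $0,\dots,r$ in the first row. Each value $r\le0.01k$ has probability at least $c/k$.

For $r\ge k/T$, one of these positions rings by time $T$ with probability at least $1/2$, which completes a rung. The first to ring is position 0 with conditional probability $1/(r+1)$. Summing over $k/T\le r\le0.01k$ proves both bounds.

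*Cuts.* Put $d=\lfloor k/T\rfloor$, and use the following rows in order.

1. Prescribe $(k+d,k+2d]$, and require that positions $0,\dots,2d$ do not ring by time $T$. Sites $0,\dots,k+d$ stay vacant. The probability is at least $c/T$.
2. Prescribe $[0,d]$ and $[1.8k,1.81k]$. The sites in $[k+d,1.8k)$ stay vacant. The probability is at least $c/T$.
3. Prescribe $[x-1.1k,x-1.09k]$ and $[x+0.6k,x+0.61k]$. The sites in $[x,x+0.5k]$ stay vacant, and the probability is at least $c$. Use successive rows of this kind, with $x$ increasing from $1.7k$ to $n-2.2k$ in steps shorter than $0.5k$.
4. Finish with the mirror images of the second and first rows.

The vacant intervals of consecutive rows overlap, so they contain a cut. ∎

Put $\Delta=\lfloor k/(\ln k)^{3/2}\rfloor$.

**Proposition 6.** As $k\to\infty$:

(a) If the channel has height at least $\gamma k$, its walls are joined by a path of rods with probability at least $1-e^{-cu^4}-o(1)$. Here $c$ also depends on $\gamma$.

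(b) The walls are joined with probability at most $Cu^4$.

(c) With probability $1-o(1)$, every $\Delta$ consecutive rows contain a cut.

*Proof.* (a) Split the rows into pairs, and the pairs into groups of $m=\lfloor\alpha T^4\rfloor$. The small constant $\alpha$ is chosen below. In one group, let pair $j$ be a left-anchored rung and pair $j'>j+3$ a right-anchored rung.

Two successive rungs are connected along the left wall unless a left break lies between them. The same holds on the right. Hence, if $j$ and $j'$ are not connected, there are a left break and a right break with no rung between the two breaks.

Suppose that the end gaps are shorter than $k$ in pairs $j+1$ and $j'-1$, and shorter than $2k$ in all pairs between $j$ and $j'$. This fails with probability $o(1)$. The two breaks then imply $L_y$ and the mirror event $\tilde L_{y'}$, and both events involve only rows strictly between pairs $j$ and $j'$.

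The events $L_y$ and $\tilde L_{y'}$ depend on disjoint sets of clocks. By Lemmas 4 and 5, the probability that two such events occur with no rung between them is at most
$$\sum_{y,y'}CT^{-4}e^{-c|y-y'|}\le CmT^{-4}\le C\alpha .$$
Choose $\alpha$ so that this is at most $1/2$. By Lemma 3, the probability that another pair of the group is anchored on either side is at most $Cm(\ln T)/k=o(1)$.

All these conditions concern pairs other than $j$ and $j'$. Hence, with probability at least $c(\ln T/k)^2$, pairs $j$ and $j'$ are the only anchored rungs of the group and they join the walls. These events are disjoint for different $(j,j')$. So a group joins the walls with probability at least $c(m\ln T/k)^2$.

There are at least $c\gamma k/m$ independent groups. Since $m(\ln T)^2/k\ge cu^4$, (a) follows.

(b) A joining path needs a row $y$ touching the left wall, a row $y'$ touching the right wall, and no cut strictly between these rows. The event $F_0$ and its mirror image are independent even when $y=y'$. The probability is therefore at most
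$$Ck\Big(\frac{\ln T}k\Big)^2\sum_{j\ge0}(1-cT^{-4})^{\lfloor j/n_0\rfloor}\le C\,\frac{T^4\ln^2T}{k}\le Cu^4 .$$

(c) Divide the rows into runs of $\lfloor\Delta/2\rfloor$. There are $O((\ln k)^{3/2})$ runs. Each lacks a cut with probability at most $\exp(-c\Delta/T^4)\le\exp(-cu^{-4}\sqrt{\ln k})$. ∎

### B. Dependence of the percolation time on the length of the rods

Put
$$\ell=\lfloor Ak/\varepsilon\rfloor,\qquad M=\varepsilon^{-1/4},\qquad t_0=M/k,$$
where $A$ is a large absolute constant. Use tiles of width $10\ell$ and height $4k$. Let $\Lambda$ be the $7\times7$ array of tiles centered at $z$. Only arrivals within distance $10k$ of $\Lambda$ are counted in the conditions below. The lattice is observed at time $T+t_0$, with $T=u\theta_k$.

The following terms are used.

- An arrival is *early* if it occurs before $t_0$.
- A *needle* is an early V-arrival that is crossed by no earlier H-arrival.
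- An H-arrival is *leading* if no earlier H-arrival overlaps it.
- A row is *special* if it contains an early H-arrival or an end site of an early V-arrival.
- *Reference rows* are spaced $\lfloor k/2\rfloor$ apart, starting from the bottom of $\Lambda$.

Consider five conditions.

**(N1)** Early V-arrivals are more than $10k$ apart.

**(N2)** Every V-position is crossed by an early H-arrival.

**(N3)** Every rectangle in $\Lambda$ of width $\ell$ and height $\lfloor k/2\rfloor+1$ is spanned vertically by a needle.

**(N4)** The special rows produced by different arrivals are more than $\gamma k$ apart, and all special rows are more than $\gamma k$ from the reference rows. No end of an early H-arrival touches the side of an early V-arrival.

**(N5)** Let $P_1$ be an early V-arrival. Every V-arrival during $(t_0,T+t_0]$ at another position within distance $k$ of $P_1$ is crossed by an earlier leading H-arrival disjoint from $P_1$.

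**Lemma 7.** There are $A$ and $\varepsilon_0$ such that, for each $\varepsilon\le\varepsilon_0$, a suitable $\gamma>0$ and all large $k$, conditions (N1)–(N5) hold with probability at least $1-\eta/2$. When they hold, the V-rods meeting $\Lambda$ at time $T+t_0$ are exactly the needles meeting $\Lambda$.

*Proof.* The constants $c,C$ in this proof are absolute. The expected number of early V-arrivals is at most $CAM$. Each has on average at most $C\varepsilon M$ others within distance $10k$. So (N1) fails with probability at most $CA\sqrt\varepsilon$.

For (N2), cover the region by squares of side $\lfloor k/4\rfloor$. It suffices that each square be spanned horizontally by an early H-arrival. This fails with probability at most $CA\varepsilon^{-1}e^{-cM}$.

For (N3), it suffices to find needles spanning an absolute number of rectangles of width $\ell/2$ and height $0.6k$. Each rectangle contains $cA/\varepsilon$ windows of width $k$, spaced $4k$ apart. Consider the event that, before time $1/k$, a spanning V-position of a window rings and no H-position crossing such a position rings. These events are independent and have probability at least $c\varepsilon$. So (N3) fails with probability at most $Ce^{-cA}$.

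For (N5), let $P$ be at distance $j$ from $P_1$, with $1\le j\le k$. At least $kj$ H-positions cross $P$ and avoid $P_1$. Each has a leading arrival before time $t$ with probability
$$\int_0^t\frac1k\,e^{-(2k-1)v/k}\,dv\ge\frac{\min(t,1)}{3k}.$$
These events are disjoint within a row, because the positions overlap. They are independent between rows. Hence none occurs with probability at most $e^{-j\min(t,1)/3}$. The expected number of violations of (N5) is at most
$$CAM\,\frac\varepsilon k\int_{t_0}^{T+t_0}\sum_{j\ge1}8j\,e^{-j\min(t,1)/3}\,dt\le CA\varepsilon\Big(1+\frac{MT}k\Big).$$

Choose $A$ large and then $\varepsilon_0$ small. For fixed $\varepsilon$, the expected number of early arrivals is bounded in $k$. Counting pairs of them shows that (N4) fails with probability at most $C_\varepsilon(\gamma+1/k)$. A small $\gamma$ gives the probability bound.

Now assume the five conditions. Early H-arrivals lie in distinct rows, and none crosses two early V-arrivals. Hence an early V-arrival is accepted exactly when it is a needle. An early H-arrival is accepted exactly when it crosses no needle. By (N2),
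$$\text{every V-position farther than }k\text{ from all needles is blocked at time }t_0.\tag{2}$$

Suppose a V-arrival during $(t_0,T+t_0]$ is accepted within distance $k$ of a needle $P_1$, and take the first one, $P$. By (N5), it is crossed by an earlier leading H-arrival that avoids $P_1$. This H-arrival must have been rejected, so it meets a still earlier V-rod $P'\ne P_1$ within distance $2k$ of $P_1$. By (N1), $P'$ is not early. By (2) and (N1), it is within distance $k$ of $P_1$. This contradicts the choice of $P$. ∎

*Proof of Theorem 1.* Fix $\varepsilon\le\varepsilon_0$. Constants may now depend on $\varepsilon$. Condition on the early arrivals, and assume (N1)–(N4), which they determine.

The sites between two consecutive special rows and two consecutive needles form a channel, with $W=A/\varepsilon$. Consider the channels meeting the central $5\times5$ array of tiles. They lie in $\Lambda$, and their number is bounded independently of $k$.

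Fill each of these channels using its H-clocks in $(t_0,T+t_0]$. These fillings have the law studied in Subsection A. On (N5), Lemma 7 shows that they coincide with the true deposit. The events $G_z$ below are defined through these fillings, so they have the locality required in Lemma 1.

*Upper bound on $t_c$.* Let $G_z$ require (N1)–(N5), and that the walls be joined in every channel containing a reference row. These channels have height at least $\gamma k$. By Proposition 6(a), $G_z$ fails with probability at most $\eta$ if $u$ is a large constant and $k$ is large.

On $G_z$, successive needles meeting a reference row are connected within $k$ rows of it. This gives horizontal crossings of the top and bottom rows of tiles in the block.

By (N3), any two consecutive reference rows share a needle within distance $\ell$ of a prescribed column. Connecting such needles along the reference rows gives vertical crossings of the left and right columns of tiles.

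The four crossings contain an occupied circuit around $z$. Lemma 1(b) gives $t_c\le u\theta_k+t_0$.

*Lower bound on $t_c$.* Now let $G_z$ require (N1)–(N5) and the following.

1. No channel has its walls joined.
2. Every $\Delta$ consecutive rows of a channel contain a cut.
3. No H-rod touches the side of a needle within $3\Delta$ rows of a special row.

In a special row, the third requirement is imposed in a stronger, local form: the touching positions do not ring. By (N4) and Lemma 3, this requirement fails with probability $O(T/k+\Delta\ln T/k)=o(1)$. By Proposition 6(b,c), $G_z$ fails with probability at most $\eta$ if $u$ is a small constant and $k$ is large.

On $G_z$, consider a connected set of H-rods meeting the block. It cannot traverse $\Delta$ rows of a channel, and special rows are more than $\gamma k\gg\Delta$ apart. So it occupies at most $2\Delta+1$ rows. By (N3), it occupies at most $\ell$ columns.

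Such a set cannot touch two needles. If it meets a special row or touches the end of a needle, it lies within $3\Delta$ rows of a special row. There it has no side contacts, and at most one needle has an end nearby. Otherwise it lies in one channel, whose walls it cannot join.

An occupied path in the block therefore meets at most one needle. Its width is at most $2\ell+1$ and its height is less than $2k$, so it does not escape. Lemma 1(c) gives $t_c\ge u\theta_k$.

*The concentration gap.* Take $u$ as in the upper bound, and choose a channel containing a reference row. Put $d=\lfloor k/T\rfloor$. In one row, prescribe arrivals at $q\in[2k,2.01k]$ and $q'\in[q+2k,q+2k+d]$. Require also that the at most $d+1$ positions fitting between them do not ring during the deposition time $T$. This has probability at least $c/T$.

The rows are independent and $k/T\to\infty$. So with probability at least $1/2$, conditions (N1)–(N5) hold and at least $ck/T$ rows have such a gap. By (N1) and (2), no V-rod can ever enter these gaps. Each of them is therefore filled later by an H-rod.

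The expected number of sites of $\Lambda$ covered after time $T+t_0$ is thus at least $ck^2/T$. Since $|\Lambda|\le Ck^2$,
$$p_j-p_c\ge p_j-p(T+t_0)\ge c/T.\qquad∎$$

### C. Holes of the jammed state

From here on, $\varepsilon\in(0,1]$ and $k\ge2$ are arbitrary, and constants depend only on $\varepsilon$.

In a jammed state, every H-rod has an occupied site directly above it. Define the *upward ray* $R_0,R_1,\dots$ of an H-rod $R_0$ as follows. Take the rightmost occupied site directly above $R_i$. If it belongs to an H-rod, that rod is $R_{i+1}$. Otherwise the ray ends. Rotations through right angles define three other kinds of ray.

The next lemma refines the corner count of Kondrat, Koza and Brzeski [7, Method II]. They used the count to exclude finite clusters. Here it bounds the size of the holes.

**Lemma 8.** Let $D\ge k$, and use square tiles of side $a=200D$. In a jammed configuration, suppose that all rays starting from rods that meet the block of $z$ have diameter at most $D$. Then no vacant $*$-path escapes from $z$.

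*Proof.* Keep the rods contained in the block, add rods until the block is jammed, and declare its exterior occupied. This changes nothing farther than $2k$ from the boundary.

Regard sites as unit squares. The edges between occupied and vacant sites form closed *contours*, oriented with the occupied side on the left. Where two occupied sites meet only diagonally, the contour turns left, so vacant $*$-paths never cross a contour. Call left turns *convex* and right turns *concave*. Rounding the corners makes each contour simple, so the numbers of concave and convex corners differ by $\pm4$.

*Matching the corners.* A convex corner is a corner of a rod $R$. One of its two edges is an end face of $R$, and the other lies on a long side. Follow the contour along this long side. The parallel position next to $R$ is not vacant, so we reach a concave corner before the far end of $R$. At that corner, the site diagonally opposite the vacant one belongs to $R$.

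Match the convex corner to this concave corner. The concave corner determines $R$ and the side followed, so the matching is injective. Consequently, every contour has exactly four unmatched concave corners. It also runs clockwise, and so surrounds the vacant $*$-cluster next to it.

*Following a ray.* Suppose a contour runs up the right end face of an H-rod $R_i$ with right end $(x,y)$. There are three cases.

1. The site $(x,y+1)$ is vacant. The contour follows the top of $R_i$ to the rightmost occupied site above it, and then runs up the right side of that site.
2. The site $(x,y+1)$ is occupied and $(x+1,y+1)$ is vacant. The contour runs straight up the right side of $(x,y+1)$.
3. Both sites are occupied, so the contour has a concave corner. If it is matched, the rod containing $(x,y+1)$ is horizontal, and the contour follows its bottom to its right end face.

In the first two cases, if the site reached belongs to an H-rod, the contour is on the right end face of $R_{i+1}$. If it belongs to a V-rod, the contour runs up the long side of that rod from its bottom. By jamming, it meets a concave corner on this side. This corner is unmatched, because the lower right corner of the V-rod is not convex.

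In every case, the contour either reaches the right end face of $R_{i+1}$ or has an unmatched corner within $2k$ of $(x,y)$. The same holds after rotation. Thus, away from the boundary of the block, every end face on a contour is within $D+2k$ of an unmatched corner of that contour.

*Bounding the contour.* A straight stretch made of long sides of rods is shorter than $2k$, since it cannot contain a whole side. Each convex corner adjoins an end face, and each matched concave corner is within $k$ of a convex one. Hence every contour point at distance at least $20D$ from the boundary is within $D+6k\le7D$ of one of the four unmatched corners. A connected arc of such points has diameter at most $56D$.

An escaping path would give a vacant $*$-cluster that meets $z$ and has diameter at least $a-2k$. A contour adjacent to this cluster passes within $k$ of $z$, since no row has $k$ consecutive vacancies. This contour surrounds the cluster. It therefore contains an arc of diameter at least $100D$ that stays more than $20D$ from the boundary, which is a contradiction. ∎

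### D. Gap between the percolation threshold and the jamming concentration

It remains to show that rays are short. A ray keeps advancing into new rows, and a fence of transverse rods placed ahead of it stops it. By Lemma 2, the fence needs only $O(\ln k)$ rods, so it has probability at least $k^{-C}$.

**Lemma 9.** There is a $C$ such that, for each $k\ge2$, some integer $D\in[k,k^C]$ has the following property. With probability at least $1-\eta/4$, all rays of the jammed state that start from rods meeting a given square of side $600D$ have diameter at most $D$.

*Proof.* Consider upward rays. The argument uses only that both rates lie in $[\varepsilon/k,1/k]$, so it also applies to the other three kinds. Partition the lattice into *cells* of width $B\rho k$ and height $\rho k$, where $\rho=\lceil K\ln k\rceil\ge10$. The integer $B$ is chosen first, and then $K$ from Lemma 2.

*Step 1: limiting sideways motion.* A *peg* is a V-arrival in an even column that precedes all other arrivals overlapping it. Every peg is accepted.

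Divide the rows of a cell and of the four cells above it into $J\le10\rho$ strips of height at most $\lceil k/2\rceil$, numbered upward. Call the cell *barred* if its columns contain pegs at $x_1<\dots<x_J$, the $j$th peg spanning strip $j$, and also contain such pegs with $x_1>\dots>x_J$.

Consider a path of sites covered by H-rods that never steps down and stays in these rows. If it starts to the left of a barred cell, it is to the left of $x_j$ while in strip $j$. So it cannot cross the columns of the cell. The same holds from the right.

A window of $k$ columns contains a peg spanning a given strip with probability at least $c$. Indeed, at least $k^2/6$ positions are eligible. It suffices that exactly one of them rings before time $1/k$ and that none of the $O(k^2)$ other positions overlapping them does.

Windows spaced $4k$ apart involve disjoint clocks. Examine them in order, passing to the next strip after each success. We need $J\le10\rho$ successes in about $B\rho/4$ trials. For large $B$, Chebyshev's inequality shows that a cell is barred with probability at least $1-\eta/4$.

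Call a cell bad unless it is both settled and barred. Lemma 1(a) then applies to the cells.

*Step 2: the fence.* Fix an H-position $P_0$, and consider its ray if it carries a rod. We claim that, for every cell $z$,
$$P(\text{the ray meets }z,\ z\text{ is safe})\le k^{C_1}\,P(\text{the ray ends within 3 cells of }z).\tag{3}$$
The end of a ray is taken to be the left end of its last rod.

Give $z$ the cell coordinates $(0,0)$. Let $y^*$ be a middle row of the cells at height 3. Put $q=\max(1,\lfloor k/4\rfloor)$, and cover the cell columns $-2,\dots,2$ by consecutive groups of $2q$ lattice columns.

The *candidates* are the V-positions that meet row $y^*$ and lie in odd columns of these groups. Let $S$ be the set of positions overlapping some candidate. There are $O(\rho)$ groups, each with $qk\ge k^2/7$ candidates, and $|S|=O(\rho k^2)$.

Resample independently the clocks of $S$ during $[0,1/k]$. The resampled system has the original law. Let $\Phi$ be the event that the new arrivals consist of exactly one candidate in each group. It is independent of the original system, and
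$$P(\Phi)\ge e^{-C\rho}\ge k^{-C_1}.$$

Suppose that the original ray meets the safe cell $z$ and that $\Phi$ occurs. Three facts hold in the new system.

First, the ray is unchanged until it meets $z$. The positions of $S$ lie in the cells $(i,3)$ with $|i|\le3$. The cells at distance exactly 2 from this set form a ring. They are settled, and their $3\times3$ arrays avoid $S$. So all arrivals meeting the ring have the same fate in both systems.

An arrival accepted in only one system is either resampled or overlaps an earlier arrival accepted in only one system. Going backward, we obtain a chain of such arrivals ending in $S$. This chain cannot cross the ring. Hence nothing changes outside the ring, and in particular nothing changes at cell heights at most 0.

Second, every peg survives. The resampling deletes only H-arrivals and V-arrivals in odd columns, and it adds only V-arrivals in odd columns. So the cells $(\pm1,0)$ remain barred. After meeting $z$, the ray stays in cell columns $-1,0,1$ as long as it is below row $y^*$.

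Third, the new candidates are all accepted. Consecutive ones are at most $4q-2\le k$ columns apart, so no H-rod fits between them in row $y^*$.

The new ray therefore ends within 3 cells of $z$. This proves (3).

*Step 3: iteration.* Let $f(n)$ be the probability that $P_0$ carries a rod whose ray reaches cell distance $n$ from the cell containing the left end of $P_0$.

Sum (3) over the cells at distance at least $n$. The expected number of safe cells that the ray meets there is at most $49k^{C_1}f(n-3)$.

A ray reaching distance $2n$ visits a self-avoiding $*$-path of $n$ cells that starts at distance $n$ and stays at distance at least $n$. By Lemma 1(a), at least half of these cells are safe, except on an event of probability $8n2^{-n}$. Markov's inequality gives
$$f(2n)\le\frac{98k^{C_1}}n\,f(n-3)+8n2^{-n}.$$

Take $m=k^{C_2}$, with $C_2$ a large integer. Setting $n=2\cdot4^jm$ yields
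$$f(4^{j+1}m)\le m^{-1/2}f(4^jm)+m^{-5}.$$
Eight iterations give $f(4^8m)\le2m^{-4}$.

Put $D=4^9mB\rho k$. For large $C_2$, at most $m^3$ positions meet a square of side $600D$, and each starts at most two rays. The probability that one of these rays has diameter above $D$ is at most $4/m\le\eta/4$. ∎

*Proof of Theorem 2.* Take $D$ from Lemma 9, and use square tiles of side $a=200D$. A jammed state has $p_j\ge1/k$. By continuity, there is a finite $T$ with
$$p_j-p(T)=\frac{\eta}{36a^2}.$$
Let $G_z$ be the intersection of three events:

1. The $5\times5$ array of tiles centered at $z$ is settled.
2. All rays of the jammed state starting from rods that meet the block have diameter at most $D$.
3. No site of the block is covered after time $T$.

They fail with probability at most $\eta/4$ each. This follows from Lemma 2, from Lemma 9, and from the bound $9a^2[p_j-p(T)]$, respectively.

On the first event, the other two are determined by the clocks in the $15\times15$ array. So $G_z$ is local in the sense of Lemma 1.

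On $G_z$, the block is already in its final state at time $T$. By Lemma 8, no vacant $*$-path escapes from $z$. Lemma 1(b) gives $t_c\le T$, and hence
$$p_j-p_c\ge\frac\eta{36a^2}\ge k^{-C}.$$

Finally, a site can be covered after time $t$ only if one of the $2k$ positions through it has not yet rung. So $p_j-p(t)\le2ke^{-\varepsilon t/k}$, which gives $T\le Ck\ln k$. ∎

## IV. Conclusion

Percolation of linear $k$-mers deposited by RSA on the infinite square lattice has been analyzed without numerical input or universality assumptions.

For every $k\ge2$ and every $0\le s<1$, the deposit percolates over an interval of concentrations of length at least $k^{-C}$ below jamming. This includes the isotropic model for which a loss of percolation was predicted in [6]. It strengthens the statement about the jammed state in [7]. It also makes the strict inequality of [8] unconditional and quantitative.

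For fixed $s<1$ sufficiently close to 1, the threshold is located on the kinetic curve up to constant factors in time:
$$p\big(c\,k^{1/4}/\sqrt{\ln k}\big)\le p_c\le p\big(C\,k^{1/4}/\sqrt{\ln k}\big).$$
The exponent $1/4$ counts the four near-exact fits needed for a crack to cross a channel. The logarithm comes from the contacts that let the transverse rods bypass such cracks.

Several questions remain open. The exact order of $t_c$ is proved only for strong alignment, and in the isotropic case only $t_c\le Ck\ln k$ is obtained. The bounds on $p_j-p_c$ are lower bounds and are not claimed to be sharp. The relaxation version of RSA used in [6] for $0<s<1$ fixes the composition of the deposit rather than that of the flux, and it is not covered by these proofs.
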